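\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{question}[subsection]{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\SF}{\operatorname{SF}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The number of sum-free sets in an abelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green and Ruzsa proved that an abelian group $G$ of order $n$ has $2^{(\mu(G)+o(1))n}$ sum-free subsets, where $\mu(G)$ is the density of the largest one, and asked for an asymptotic formula valid for all $G$. Such a formula was known for even $n$. We give one for every group of odd order, with relative error $O(2^{-cn})$ for an absolute constant $c>0$. For example, the number of sum-free subsets of $C_7^k$ is asymptotic to $n2^{2n/7}\sum_t\binom{n/7}{t}2^{-t(t+1)/2}$. We also show that, in any $G$, a sum-free set whose density $\alpha$ is within an absolute constant of $\mu(G)$ is mapped into $[\alpha,1-\alpha]$ by some character.
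\end{abstract}

\maketitle

\section{Introduction and statement of results.}

Let $G$ be an abelian group of order $n>1$ and exponent $m$. A set $A\subseteq G$ is \emph{sum-free} if it is disjoint from $A+A$. Let $\SF(G)$ be the family of these sets, and let $\mu(G)n$ be the largest of their sizes. Then $|\SF(G)|\geq 2^{\mu(G)n}$, and so $\sigma(G):=n^{-1}\log_2|\SF(G)|$ is at least $\mu(G)$. Our subject is the following problem of Green and Ruzsa \cite[\S 9]{GR}.

\begin{question}\label{q1}
Is there an asymptotic formula for $|\SF(G)|$ which holds for all finite abelian groups?
\end{question}

We begin with what is known. The group $G$ is of \emph{type I($p$)} if $p$ is the least prime factor of $n$ congruent to $2$ modulo $3$. If there is no such factor, it is of \emph{type II} when $3\mid n$ and of \emph{type III} otherwise. By work of Diananda and Yap \cite{DY} and of Green and Ruzsa \cite{GR}, the value of $\mu(G)$ in the three cases is
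\[ \frac13+\frac1{3p},\qquad \frac13,\qquad \frac13-\frac1{3m}. \]
For even $n$ the counting problem was solved in \cite{LLS} and \cite{Sap1}.

\begin{proposition}[Lev--{\L}uczak--Schoen, Sapozhenko]\label{even}
If $n$ is even and $G$ has $N_2$ elements of order $2$, then $|\SF(G)|=N_2\,2^{n/2}+O(2^{(1/2-c)n})$, where $c>0$ is absolute.
\end{proposition}

Green and Ruzsa \cite[Theorems 1.8 and 1.9]{GR} found an asymptotic for type I($p$) with $p$ fixed, and proved for all $G$ that
\begin{equation}\label{grbound}
\sigma(G)=\mu(G)+O((\log n)^{-1/45}).
\end{equation}
The first of these results was extended to sets of a given size by Alon, Balogh, Morris and Samotij \cite{ABMS}. In the second, Balasubramanian and Prakash \cite{BP} replaced $1/45$ by $1/27$. Sapozhenko \cite{Sap2} obtained an asymptotic for groups of prime order.

For type III the strongest results we know are those of Balasubramanian, Prakash and Ramana \cite{BPR}. Writing $G=C_m\times H$ and $a(H)=\sum_{\emptyset\neq S\subseteq H}2^{-|S+S|}$, they showed that
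\[ a(H)\leq 2^{-\mu(G)n}|\SF(G)|\leq n^2a(H)^2+o_m(1), \]
and deduced that $\log_2|\SF(G)|\leq\mu(G)n+O_m(n^{2/3}(\log n)^{4/3})$. The case $G=C_7^k$ is singled out in both \cite{GR} and \cite{BPR}. There a construction in \cite{GR} shows that the second term is at least $c(\log n)^2$.

We answer Question \ref{q1} with a formula which has one term for each character. By a \emph{character} we mean a homomorphism $\chi:G\to\mathbb{R}/\Z$. If $\chi\neq0$ has order $q$, we always write
\[ H=\ker\chi,\qquad h=|H|=n/q,\qquad q=3s+r\quad\text{with } r\in\{-1,0,1\}. \]

\begin{definition}\label{kappadef}
Choose $g\in G$ with $\chi(g)=1/q$, and put $w=(r,-qg)\in\Z\times H$. For $d\geq0$ let $B_d=\{i\in\Z:-d\leq i\leq 2d+r\}\times H$. A pair $(L,R)$ of subsets of $B_d$ is \emph{admissible} if $w$ lies in neither $L+L+R$ nor $L+R+R$. Set
\[ \kappa_d=2^{-(4d+r+1)h}\,\#\{\text{admissible pairs in }B_d\},\qquad \kappa(\chi)=\lim_{d\to\infty}\kappa_d. \]
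\end{definition}

We shall see that $\kappa_d$ increases to its limit with error $O(2^{-(d+1)h/3})$. The substitution $(i,u)\mapsto(i,u+iv+v')$ changes the second coordinate of $w$ by $rv+3v'$. Hence $\kappa(\chi)$ does not depend on $g$. It depends only on $H$, on $r$ and, when $r=0$, on the class of $qg$ in $H/3H$. These numbers are analogues of the constants in the Cameron--Erd\H{o}s problem for $\{1,\dots,N\}$ (see \cite{GreenCE}).

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that every abelian group $G$ of odd order $n$ satisfies
\[ |\SF(G)|=\frac12\sum_{\chi\neq0}\kappa(\chi)2^{sh}-E(G)2^{\mu(G)n}+O(2^{(\mu(G)-c)n}). \]
Here $E(G)=(n-1)/2$ if $m=7$, $E(G)=(n-1)/4$ if $m=13$, and $E(G)=0$ otherwise.
\end{theorem}

Together with Proposition \ref{even}, this covers all finite abelian groups. When the kernel is large we can evaluate $\kappa(\chi)$. Put
\[ \Theta(h)=\sum_{t\geq0}\binom ht2^{-t(t+1)/2}. \]
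The largest terms have $t$ near $\log_2h-\log_2\log_2h$, and Stirling's formula gives
\begin{equation}\label{theta}
\log_2\Theta(h)=\tfrac12(\log_2h)^2-\log_2h\,\log_2\log_2h+O(\log h).
\end{equation}

\begin{theorem}\label{constants}
If $n$ is odd then $\kappa(\chi)\geq1$, and
\[ \kappa(\chi)=\begin{cases}1+O(2^{-ch})&\text{if }r=-1,\\ 2+O(2^{-ch})&\text{if }r=0,\\ (2+O(h^{-1/10}))\,\Theta(h)&\text{if }r=1.\end{cases} \]
\end{theorem}

Let $N_q$ be the number of elements of order $q$ in $G$. Let $\omega_q$ be $\frac12$, $1$ or $\Theta(n/q)$ according as $q\equiv-1$, $0$ or $1\pmod3$, and put
\[ \Phi(G)=\sum_{q\mid m,\ q>1}\omega_qN_q\,2^{\lfloor(q+1)/3\rfloor n/q}. \]

\begin{corollary}\label{cor}
The following hold, with absolute implied constants.
\begin{enumerate}
\item If $n$ is odd then $|\SF(G)|\asymp\Phi(G)$ and $|\SF(G)|=(1+O((n/m)^{-1/10}))\Phi(G)$.
\item If $G$ is of type II then $|\SF(G)|\asymp n2^{n/3}$.
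\item If $G$ is of type III then $|\SF(G)|\asymp N_m\Theta(n/m)2^{\mu(G)n}$, and the ratio of the two sides tends to $1$ as $n/m\to\infty$.
\item For all $G$ of sufficiently large order, $\sigma(G)\leq\mu(G)+(\log_2n)^2/(2n)$. The constant $2$ in the denominator cannot be increased.
\end{enumerate}
\end{corollary}

Part (4) is the sharp form of \eqref{grbound}. The proof of Theorem \ref{main} needs the following structure theorem, in which $\|\cdot\|$ is the distance to the nearest integer.

\begin{theorem}\label{structure}
There is an absolute constant $\delta_0>0$ with the following property. If $A\subseteq G$ is sum-free and $|A|=\alpha n$ with $\alpha\geq\mu(G)-\delta_0$, then there is a character $\chi\neq0$ such that $\|\chi(x)\|\geq\alpha$ for all $x\in A$.
\end{theorem}

For groups of large prime order this is due to Lev \cite{Lev} and to Deshouillers and Freiman \cite{DF}; see also \cite{DL}. With $\delta_0$ depending on $p$ or on $m$, it is contained in \cite{GR} for type I($p$) and in \cite{BPR} for type III. What we add is a uniform treatment of the groups with $\mu(G)$ close to $1/3$.

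\section{An outline of the paper.}

Theorem \ref{structure} is proved in \S\ref{sec3}. In \S\ref{sec4} we count the sum-free subsets of a \emph{window}, by which we mean the inverse image under a character of an arc close to $[1/3,2/3]$. In \S\ref{sec5} we show that almost every sum-free set lies in a window, and we determine the overlaps between windows. This gives Theorem \ref{main}. Theorem \ref{constants} occupies \S\S\ref{sec6}--\ref{sec7}, which can be read without \S\ref{sec3} and \S\ref{sec5}.

We use two results from the literature, in addition to the theorems of Kneser and Pl\"unnecke (see \cite{TV}). The first is as follows.

\begin{proposition}\label{cover}
There is a family $\mathcal F$ of $2^{o(n)}$ sum-free subsets of $G$ such that every $A\in\SF(G)$ satisfies $|A\setminus F|=o(n)$ for some $F\in\mathcal F$. The $o$-terms are uniform over all abelian groups of order $n$.
\end{proposition}

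Indeed, \cite[Proposition $2.1'$]{GR} provides $2^{o(n)}$ sets, each with $o(n^2)$ solutions to $x+y=z$, such that each sum-free set lies in one of them. By Green's removal lemma \cite{GreenReg}, each can be made sum-free by deleting $o(n)$ elements. We say that $F$ \emph{covers} $A$. Once $F$ and $A\cap F$ are known, there are $2^{o(n)}$ possibilities for $A$.

The second result consists of the known cases of Theorem \ref{structure}. Given $\chi$, we call $H_j=\chi^{-1}(j/q)$ the \emph{level} $j$, and we write $H[a,b]=H_a\cup\dots\cup H_b$.

\begin{proposition}\label{known}
Let $A\subseteq G$ be sum-free, of density $\alpha$.
\begin{enumerate}
\item \textup{\cite[Lemma 5.6]{GR}} If $G$ is of type I($p$) and $\alpha>\frac13+\frac1{3(p+1)}$, then $A\subseteq H[s,q-s]$ for some character of order $q=p$.
\item \textup{\cite[Proposition 3.1]{BPR}} If $G$ is of type III and $\alpha\geq\mu(G)-\min(10^{-23},\frac1{6m})$, then $A\subseteq H[s,q-s]$ for some character of order $q=m$.
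\end{enumerate}
\end{proposition}

We end with some notation and a simple lemma. We abbreviate $\mu(G)$ to $\mu$. The set $H[s,2s-1]$ is sum-free, so $sh\leq\mu n$ for every $\chi\neq0$. For $A\subseteq G$ put
\[ A_j=A\cap H_j,\qquad \alpha_j=|A_j|/h,\qquad \widehat A(\chi)=n^{-1}\sum_{x\in A}e^{2\pi i\chi(x)}. \]
The letter $c$ denotes positive absolute constants.

\begin{lemma}\label{basic}
Let $A$ be sum-free.
\begin{enumerate}
\item If $A_l\neq\emptyset$ then $\alpha_j+\alpha_{j+l}\leq1$ for all $j$. In particular $\alpha_j+\alpha_{2j}\leq1$ for all $j$.
\item If $h$ is odd, $\alpha_j>1/3$ and $\alpha_j+\alpha_{2j}\geq9/10$, then $A_{2j}=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in A_l$ the sets $x+A_j$ and $A_{j+l}$ are disjoint, which gives (1). In (2) we have $|A_j+A_j|\leq(1-\alpha_{2j})h<\frac32|A_j|$. By Kneser's theorem $A_j+A_j$ is a coset of a subgroup of $H$. This subgroup has more than $h/3$ elements, so it is $H$.
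\end{proof}

\section{Large sum-free sets.}\label{sec3}

In this section we prove Theorem \ref{structure}. Fix a sufficiently small absolute constant $\delta>0$. If $|\mu-1/3|>\delta$, then $G$ is either of type I($p$) with $p<1/(3\delta)$ or of type III with $m<1/(3\delta)$. Proposition \ref{known} then gives the theorem for a suitable $\delta_0\leq\delta$, since $s/q=\mu\geq\alpha$.

We may therefore assume that $|\alpha-1/3|\leq2\delta$, and that no prime $p\equiv2\pmod3$ below $60$ divides $n$. In particular $n$ is odd. Since $A$ is sum-free we have $\sum_\chi|\widehat A(\chi)|^2\widehat A(\chi)=0$. As in \cite[Lemma 7.1]{GR}, Parseval's identity now gives a character $\chi\neq0$ with
\begin{equation}\label{special}
\frac1q\sum_j\alpha_j\cos\frac{2\pi j}q=\re\widehat A(\chi)\leq-\frac{\alpha^2}{1-\alpha}=-\frac16+O(\delta).
\end{equation}
We show that this character works.

Suppose first that $q=3$. The left side of \eqref{special} is $(\alpha_0-\alpha)/2$, so $\alpha_0=O(\delta)$. By Lemma \ref{basic}(2), one of $A_1,A_2$ is empty. The other fills more than half of its level, so $A-A\supseteq H$ and $A_0=\emptyset$. Thus $A$ lies in $H_1$ or $H_2$, and $\alpha\leq1/3$, as required.

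From now on $q\geq7$. Replacing $\chi$ by $-\chi$ if necessary, choose $0\leq l<q/2$ with $A\subseteq H[l,q-l]$ and $A_l\neq\emptyset$. We must prove that $l\geq\alpha q$. The first step adapts the argument of \cite[\S7]{GR}.

\begin{lemma}\label{middle}
We have $l>(\frac12-\alpha)q+1$.
\end{lemma}

\begin{proof}
The numbers $\gamma_j=\alpha_j+\alpha_{j+l}$ lie in $[0,1]$ and have sum $2\alpha q$, and
\[ 2\cos\frac{\pi l}q\sum_j\alpha_j\cos\frac{2\pi j}q=\sum_j\gamma_j\cos\frac{\pi(2j+l)}q. \]
A sum of $u$ of the $q$ cosines on the right is least when they are consecutive, so it is at least $-\sin(\pi u/q)/\sin(\pi/q)$. As the sine is concave on $[0,\pi]$, the right side is at least $-\sin(2\pi\alpha)/\sin(\pi/q)$. Comparison with \eqref{special} gives
\[ q\sin\frac\pi q\cos\frac{\pi l}q\leq\frac{3\sqrt3}2+O(\delta)<2.6. \]
Now $q\sin(\pi/q)$ increases with $q$, while $7\sin\frac\pi7\cos\frac\pi6>2.63$ and $27\sin\frac\pi{27}\cos\frac{5\pi}{27}>2.61$. Hence
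\begin{equation}\label{lbound}
l>q/6,\qquad\text{and}\qquad l>5q/27\ \text{ if }q\geq27.
\end{equation}
For $q>60$ this proves the lemma.

Let $q\leq60$. Then $q$ is $1$ or $3$ modulo $6$. If $q=6k+1$ then $A\subseteq H[k+1,5k]$. These levels split into $2k$ pairs $\{j,2j\}$, with $j\in[k+1,2k]\cup[4k+1,5k]$. So $\alpha\leq2k/q\leq\frac13-\frac1{180}$, which is false.

Thus $q\equiv3\pmod6$, and it suffices to exclude $l=q/6+1/2$. For $q\geq27$ this is done by \eqref{lbound}. As $5\nmid q$, we are left with $(q,l)=(9,2)$ and $(21,4)$. Put $v_j=\frac12-\cos(2\pi j/q)$, so that $\sum_j\alpha_jv_j\geq q/3-O(\delta)$ by \eqref{special}. The constraints $\alpha_j+\alpha_{j+l}\leq1$ link the levels $l,\dots,q-l$ into paths. On a path, the maximum of $\sum\alpha_jv_j$ is attained at the indicator function of an independent set.

For $q=9$ the paths are $(2,4,6)$ and its negative. The weights are at most $(0.33,1.44,1)$, so the total is at most $2.88<3$. For $q=21$ the paths are $(4,8,12,16)$, $(6,10,14)$ and their negatives. The weights are at most $(0.14,1.24,1.41,0.43)$ and $(0.73,1.49,1)$, so the total is at most $2(1.67+1.73)<7$. Both cases are therefore impossible.
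\end{proof}

Let $b\leq q-l$ be the largest level met by $A$, and put $D=b-l$. Then $D\geq1$, since $\alpha q>1$, and Lemma \ref{middle} gives
\begin{equation}\label{diam}
D<2\alpha q-2.
\end{equation}
The next lemma uses reduction modulo the diameter, a device familiar from the proof of Freiman's $3k-4$ theorem by Lev and Smeliansky \cite{LS}.

\begin{lemma}\label{short}
We have $D\leq(1-2\alpha)q$.
\end{lemma}

\begin{proof}
Lift $A$ to a subset $A'$ of the group $\{(j,x)\in\Z\times G:x\in H_j\}$, using first coordinates in $[l,b]$. Take $x,y\in A'$ with first coordinates $l$ and $b$. The quotient of this group by $\langle y-x\rangle$ has order $Dh$. The image of $A'$ in it has at least $|A|-h>Dh/2$ elements, by \eqref{diam}. So $A'+A'$ meets every coset of $\langle y-x\rangle$.

A coset containing $i\geq1$ elements of $x+A'$ contains at least $i+1$ elements of $A'+A'$, since we may add $y-x$ to the highest of them. Therefore $|A'+A'|\geq|A|+Dh$.

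The first coordinates of $A'+A'$ lie in an interval of $2D+1<2q$ integers. Projection to $G$ thus loses at most $\max(0,2D+1-q)h$ elements, and so
\[ n-|A|\geq|A+A|\geq|A|+Dh-\max(0,2D+1-q)h. \]
If $2D+1>q$ this says that $D\geq2\alpha q-1$, contrary to \eqref{diam}. Otherwise it is the inequality claimed.
\end{proof}

The two lemmas show that $D<2l$, that is, $b<3l$. The integers in $[l,3l-1]$ form $l$ pairs $\{j,j+l\}$, so Lemma \ref{basic}(1) gives $\alpha q\leq l$. This proves Theorem \ref{structure}.\qed

\section{Sum-free sets in a window.}\label{sec4}

Fix $\chi\neq0$ and put $W_d=H[s-d,q-s+d]$. Define $\phi:\Z\times H\to G$ by $\phi(i,u)=(s+i)g+u$.

\begin{lemma}\label{model}
Suppose that $s\geq4d+r+1$. A set $A\subseteq W_d$ is sum-free if and only if the pair
\[ L=\{b\in B_d:\phi(b)\in A\},\qquad R=\{b\in B_d:-\phi(b)\in A\} \]
is admissible. In particular $W_d$ has exactly $\kappa_d2^{sh}$ sum-free subsets.
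\end{lemma}

\begin{proof}
The set $W_d$ consists of $\phi(B_d)=H[s-d,s+2d+r]$, its negative, and $s-4d-r-1$ levels between the two. Suppose that $x+y=z$ in $W_d$. After negating all three elements if necessary, the levels of $x$, $y$ and $-z$, taken in $[s-d,q-s+d]$, have sum $q$. Each of them is then at most $q-2(s-d)=s+2d+r$. So $x=\phi(b_1)$, $y=\phi(b_2)$ and $-z=\phi(b_3)$ with $b_i\in B_d$, and $b_1+b_2+b_3=w$. Conversely, this last equation implies $\phi(b_1)+\phi(b_2)+\phi(b_3)=0$. The levels in the middle are unconstrained, and the count follows.
\end{proof}

The same $H$ and $w$ arise from the group $G'=(\Z\times H)/\langle(q',-qg)\rangle$, where $q'=3(4d+2)+r$, with $(1,0)$ in the role of $g$. Lemma \ref{model} applies to $G'$, and $|G'|\asymp(d+1)h$. Proposition \ref{cover} for $G'$ therefore gives the following.

\begin{lemma}\label{localcover}
There is a family of $2^{o((d+1)h)}$ admissible pairs in $B_d$ such that every admissible pair is contained in one of them, apart from $o((d+1)h)$ elements.\qed
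\end{lemma}

\begin{lemma}\label{depth}
An admissible pair in $B_d$ has $|L|+|R|\leq(4d+r+1)h$. If it has an element with first coordinate $-e\leq0$, then $|L|+|R|\leq(4d-e+r+1)h$. Moreover
\begin{equation}\label{converge}
0\leq\kappa_d-\kappa_{d-1}\ll2^{-dh/3}\qquad(d\geq1).
\end{equation}
\end{lemma}

\begin{proof}
If all first coordinates are positive, the first bound is trivial. Otherwise we may suppose that $-e$ is the least first coordinate, attained by some $b\in L$. The map $y\mapsto w-b-y$ permutes $B_e$, and it sends elements of $L$ to non-elements of $R$. Hence $|L\cap B_e|+|R\cap B_e|\leq|B_e|=(3e+r+1)h$. There are at most $4(d-e)h$ further elements, and both bounds follow.

An admissible pair in $B_d$ which avoids the first coordinate $-d$ consists of an admissible pair in $B_{d-1}$ and a free choice on $4h$ more points. Thus $2^{(4d+r+1)h}(\kappa_d-\kappa_{d-1})$ counts the admissible pairs having an element $b$ with first coordinate $-d$.

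Fix $b$, in one of $2h$ ways, and fix a covering pair $(L',R')$ from Lemma \ref{localcover}. Put $f=|L'|+|R'|\leq(4d+r+1)h$. The map $y\mapsto w-b-y$ matches the two copies of $B_d$, and no matched couple lies wholly in $(L,R)$. At least $f-|B_d|$ couples lie wholly in $(L',R')$. So the number of choices for $(L\cap L',R\cap R')$ is at most
\[ 2^f(3/4)^{f-|B_d|}\leq2^{(4d+r+1)h}(3/4)^{dh}, \]
because the left side increases with $f$. Therefore $\kappa_d-\kappa_{d-1}\leq2^{o(dh)}(3/4)^{dh}$. This gives \eqref{converge} when $dh$ is large, and \eqref{converge} is trivial when $dh$ is bounded.
\end{proof}

\section{The asymptotic formula.}\label{sec5}

Here $n$ is odd and, as we may assume, large. For $\chi\neq0$ put $d=\lfloor q/1000\rfloor$ and $W(\chi)=W_d$. Then $W(\chi)=W(-\chi)$. Since $q\neq4$, we have $s\geq4d+r+1$. Also $(d+1)h>n/1000$, so Lemma \ref{model} and \eqref{converge} give
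\begin{equation}\label{onewindow}
\#\{A\in\SF(G):A\subseteq W(\chi)\}=\kappa(\chi)2^{sh}+O(2^{(\mu-1/3000)n}).
\end{equation}

Fix a new, sufficiently small, absolute constant $\delta\leq\delta_0$. Call a sum-free set \emph{large} if it has at least $(\mu-\delta)n$ elements. Since $\mu\geq s/q$, Theorem \ref{structure} shows that every large set lies in some $W(\chi)$.

\begin{lemma}\label{shape}
Let $A\subseteq W(\chi)$ be large. Then $s/q\geq\mu-\delta$ and $A\subseteq W_{\lfloor\delta q\rfloor}$. If $q<2000$, the following hold as well.
\begin{enumerate}
\item Split the levels of $W_0$ into $s$ blocks: $\{s,2s\}$ if $r\geq0$, $\{s+1,2s+1\}$ if $r=1$, and singletons. The $\alpha_j$ in each block have sum $1-O(\delta)$.
\item The set $J=\{j:\alpha_j\geq3/5\}$ is an interval of $s$ integers, unless $r=1$, $A_{s+1}=A_{2s}=\emptyset$ and $J=\{s\}\cup[s+2,2s-1]\cup\{2s+1\}$.
\item If $r\leq0$ then $A$ differs from $\bigcup_{j\in J}H_j$ in $O(\delta n)$ elements.
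\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas \ref{model} and \ref{depth} we have $|A|\leq sh$, and $|A|\leq(s-e)h$ if $A$ meets $H_{\pm(s-e)}$ with $e\geq0$. Since $|A|\geq(\mu-\delta)n\geq sh-\delta n$, the first assertions follow.

If $q<2000$ then $A\subseteq W_0$. Each block of size two has the form $\{j,2j\}$ modulo $q$, with $j=s$ or $j=2s+1$. So each block has sum at most $1$, which gives (1). By Lemma \ref{basic}(2), such a block has either $A_{2j}=\emptyset$ or $\alpha_j\leq1/3$. Thus $J$ contains exactly one level from each block, and (2) follows on listing the possibilities. When $r=0$ the lemma applies with both $j=s$ and $j=2s$, so one of $A_s,A_{2s}$ is empty. This gives (3).
\end{proof}

The matching argument in the next proof follows \cite[Lemma 5.8]{GR}.

\begin{proposition}\label{inwindow}
All but $O(2^{(\mu-c)n})$ sum-free sets lie in some $W(\chi)$.
\end{proposition}

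\begin{proof}
The members of $\mathcal F$ which are not large cover at most $2^{(\mu-\delta+o(1))n}$ sets. Let $F\in\mathcal F$ be large, and choose $\chi$ with $F\subseteq W(\chi)$. If $q=7$ and the set $J$ associated with $F$ is $\{2,5\}$, replace $\chi$ by $2\chi$; this puts $F$ in the levels $3$ and $4$. We claim that
\begin{equation}\label{manypairs}
|F\cap(F+x)|\geq10^{-4}n\qquad\text{for all }x\notin W(\chi).
\end{equation}
Replacing $x$ by $-x$ if necessary, we may suppose that $x\in H_l$ with $0\leq l\leq s-d-1$.

If $q<2000$ then $l\in J-J$. This is clear when $J$ is an interval. In the other case $s\geq4$, and the differences $0,\dots,s-3$ occur inside $[s+2,2s-1]$, while $s-2$ and $s-1$ occur between $s$ and this interval. Hence $|F\cap(F+x)|\geq h/5$, which suffices.

If $q\geq2000$, then $F'=F\cap W_0$ has at least $sh-3\delta n$ elements. Both $F'$ and $F'+x$ lie in $H[s,q-s+l]$, which has at most $2s+1-d$ levels. So they share at least $(d-1)h-6\delta n\geq n/3000-6\delta n$ elements. This proves \eqref{manypairs}.

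Now let $F$ cover a sum-free set $A$ which contains some $x\notin W(\chi)$. Then $x\neq0$. The pairs $\{y,y+x\}\subseteq F$ form a graph of maximum degree at most $2$, so by \eqref{manypairs} at least $n/30000$ of them can be chosen disjoint. None of them lies in $A$. Summing over $F$ and $x$, the number of such $A$ is at most $2^{\mu n+o(n)}(3/4)^{n/30000}$.
\end{proof}

\begin{proposition}\label{overlap}
Suppose that $\chi'\neq\pm\chi$ and that $W(\chi)\cap W(\chi')$ contains a large set. Then either $m=7$ and $\chi'\in\{\pm2\chi,\pm3\chi\}$, or $m=13$ and $\chi'=\pm5\chi$. In these exceptional cases $W(\chi)\cap W(\chi')$ is itself sum-free and has size $\mu n$.
\end{proposition}

\begin{proof}
Let $A$ be the large set, and let $\alpha$ be its density. We first show that
\begin{equation}\label{parseval}
4|\widehat A(\chi)|^2>\alpha(1-\alpha)\qquad\text{if }q\notin\{7,13\}.
\end{equation}
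A union of $u$ consecutive levels with $q/3\leq u\leq q/2$ has a Fourier coefficient at $\chi$ of modulus at least $\sin(\pi/3)/\pi>0.275$. If $q\geq2000$ then $A$ differs from such a union, namely $W(\chi)$, in at most $(0.003+\delta)n$ elements. If $q<2000$ and $r\leq0$, it differs from one in $O(\delta n)$ elements, by Lemma \ref{shape}(3). In both cases $|\widehat A(\chi)|>0.27$, which is enough.

Suppose that $r=1$ and $19\leq q<2000$. Subject to Lemma \ref{shape}(1), the quantity $-\re\widehat A(\chi)$ is least when the two blocks of size two have all their mass on the levels $s$ and $2s+1$. So, up to an error $O(\delta)$, it is at least
\[ \frac{\sin(\pi s/q)}q\Big(\frac1{\sin(\pi/q)}-4\sin\frac\pi q\Big)\geq\sin\frac{6\pi}{19}\Big(\frac1\pi-\frac{4\pi}{19^2}\Big)>0.237. \]
Here $\alpha\leq1/3$, and $4(0.237)^2>2/9$. This proves \eqref{parseval}.

The four characters $\pm\chi,\pm\chi'$ are distinct, and $\sum_{\psi\neq0}|\widehat A(\psi)|^2=\alpha(1-\alpha)$. So \eqref{parseval} cannot hold for both $\chi$ and $\chi'$, and we may assume that $q\in\{7,13\}$. The inequality $s/q\geq\mu-\delta$ then forces $G$ to be of type III with $m=q$. The window $W(\chi)$ consists of the levels $\pm2,\pm3$ if $q=7$, and of the levels $\pm4,\pm5,\pm6$ if $q=13$.

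Suppose that the kernels differ, so that $(\chi,\chi')$ maps $G$ onto a copy of $C_q^2$. If $q=13$ then $\alpha\leq36/169$. If $q=7$, the intersection consists of $16$ fibres. The four fibres over $(\pm2,\pm2)$ double to four others among them, so $\alpha\leq12/49$ by the argument of Lemma \ref{basic}(1). Neither bound is consistent with $A$ being large.

Hence $\chi'=j\chi$ for some $j$. If $q=7$, the intersection consists of the levels $\pm2$ when $j=\pm2$ and of the levels $\pm3$ when $j=\pm3$. If $q=13$, it consists of only two levels when $j\in\{\pm2,\pm3,\pm4,\pm6\}$, and of the levels $\pm4,\pm6$ when $j=\pm5$. The sets $\{\pm2\}$ and $\{\pm3\}$ are sum-free modulo $7$, and $\{\pm4,\pm6\}$ is sum-free modulo $13$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There are $(n-1)/2$ windows, one for each pair $\pm\chi$. By Propositions \ref{cover} and \ref{overlap}, a non-exceptional intersection of two windows has at most $2^{(\mu-\delta+o(1))n}$ sum-free subsets. Sets in such intersections may be ignored, even when counted with multiplicity $n^2$.

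Any other non-empty set lies in at most two windows. Indeed, three pairwise exceptional windows occur only when $m=7$ and the kernels agree, and then they have no common element. Each window has two exceptional partners if $m=7$ and one if $m=13$. So there are $E(G)$ exceptional intersections, each with $2^{\mu n}$ sum-free subsets. The theorem now follows from \eqref{onewindow}, Proposition \ref{inwindow} and inclusion--exclusion.
\end{proof}

\section{Sets with a sumset of given size.}\label{sec6}

In this section $H$ is any abelian group of odd order. Call a non-empty set $S\subseteq H$ \emph{full} if $S+S$ is a coset of a subgroup $K$ and $|S|\geq2|K|/5$. In that case the smallest coset containing $S$ is a coset of $K$.

The next lemma belongs to a line of work begun by Green \cite{GreenClique}. See \cite{Prakash} for general groups, and \cite{Campos,CCMMS} for container and stability theorems of this kind. We give a direct proof, by random sampling, of the form we need.

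\begin{lemma}\label{sumsets}
Let $Q\subseteq H$ with $|Q|\leq M^3$, and let $0\leq k\leq M$. At most $2^{k+o(M)}$ sets $S\subseteq Q$ have $|S+S|=k$, and at most $2^{0.999k+o(M)}$ of these are not full. The $o$-terms are as $M\to\infty$, uniformly in $H$, $Q$ and $k$.
\end{lemma}

\begin{proof}
There are $2^{o(M)}$ subsets of $Q$ with at most $M/\log^2M$ elements. So suppose that $u=|S|>M/\log^2M$. Put $V=S+S$, and let $V_0$ be the set of elements with at least $M^{2/3}$ representations as a sum of two elements of $S$. Let $\epsilon=M^{-1/10}$.

Form $P\subseteq S$ by keeping each element independently with probability $M^{-1/4}$. An element of $V_0$ has at least $M^{2/3}/2$ disjoint representations, so it is missed by $P+P$ with probability at most $\exp(-M^{1/6}/2)$. Also $|V-S|\leq M^2$. By Chernoff's inequality and a union bound, we can therefore fix $P$ with $|P|\leq2M^{3/4}$ and $V_0\subseteq P+P$ such that
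\begin{equation}\label{sample}
\Big|\frac{|(x+P)\cap Z|}{|P|}-\frac{|(x+S)\cap Z|}{u}\Big|\leq\epsilon\qquad(x\in V-S,\ Z\in\{V_0,V\}).
\end{equation}
Define
\[ Y=\{x\in H:|(x+P)\cap(P+P)|\geq(1-2\epsilon)|P|\}. \]
This set depends only on $P$, and double counting gives $|Y|\leq k/(1-2\epsilon)$. At most $M^{5/3}$ pairs in $S\times S$ have their sum outside $V_0$. So all but $M^{5/3}/(\epsilon u)\leq M^{4/5}$ elements $x\in S$ satisfy $|(x+S)\cap V_0|\geq(1-\epsilon)u$, and these lie in $Y$ by \eqref{sample}. There are $2^{o(M)}$ choices for $P$ and $S\setminus Y$, and $2^{|Y|}$ choices for $S\cap Y$. This proves the first assertion.

The same count shows that the sets with $u<2k/5$ or $|Y|<0.999k$ number at most $2^{0.999k+o(M)}$. Suppose that neither inequality holds. By \eqref{sample}, every $x\in Y$ has $|(x+S)\setminus V|\leq3\epsilon u$. Hence the set
\[ S'=\{y\in S:|(y+Y)\setminus V|\leq\sqrt\epsilon\,|Y|\} \]
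omits at most $3\sqrt\epsilon\,u$ elements of $S$. For $y\in S'$ we have $|(y+Y)\triangle V|\leq(0.001+o(1))k$. Thus $|(V+z)\triangle V|\leq0.003k$ for all $z$ in $\Delta=S'-S'$.

Write $i\Delta$ for the $i$-fold sumset of $\Delta$. By the triangle inequality, $|V\cap(V+z)|\geq0.989k$ for $z\in7\Delta$. Since $\sum_z|V\cap(V+z)|=k^2$, it follows that $|7\Delta|\leq1.02k$. If $6\Delta\neq5\Delta$, the Cayley graph generated by $\Delta$ has a geodesic $0=z_0,\dots,z_6$. Then $z_0+\Delta$, $z_3+\Delta$ and $z_6+\Delta$ are disjoint subsets of $7\Delta$, although $3|\Delta|\geq3|S'|>1.1k$. Therefore $K=5\Delta$ is a subgroup, $|K|\leq1.02k$, and the smallest coset containing $S'$ has the form $K+a$.

This coset is determined by $O(\log M)$ elements of $Q$. So there are $2^{o(M)}$ choices for it and for $S\setminus(K+a)$. It remains to count the choices of $S''=S\cap(K+a)$.

If $S''+S''$ misses some $z\in K+2a$, then $S''$ is disjoint from $z-S''$. This leaves at most $|K|3^{|K|/2}\leq2^{0.81k+o(M)}$ choices. If $S''+S''=K+2a$ and there is some $y\in S\setminus S''$, then $y+S''$ is disjoint from $K+2a$. So $|K|\leq k-|S'|\leq0.61k$, which leaves at most $2^{0.61k}$ choices. In the remaining case $S$ is full.
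\end{proof}

To apply the lemma we need a suitable set $Q$. Call $X\subseteq H$ \emph{free} if it satisfies no non-trivial relation $\sum_{x\in X}a_xx=0$ with integer coefficients such that $|a_x|\leq2$, $\sum a_x=0$ and $\sum|a_x|\leq6$. In particular a free set is a Sidon set, and its three-element subsets have distinct sums.

\begin{lemma}\label{free}
Let $X$ be a maximal free subset of $U\subseteq H$, with $|X|=t$ and $|U|=t+j$.
\begin{enumerate}
\item $|U+U|\geq\binom{t+1}2$ and $\binom t3|U|^2\leq|U+U|^3$.
\item $U$ lies in a set $Q(X)$, depending only on $X$, of size at most $2(2t+1)^5$.
\item If $t\geq16$ then $|U+U|\geq\binom{t+1}2+\frac t2\min(j,\lfloor t/2\rfloor)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|X+X|=\binom{t+1}2$ and $|U+U+U|\geq\binom t3$, so (1) follows from Pl\"unnecke's inequality. For $y\in U$, maximality shows that $y$ or $2y$ is a sum of at most five elements of $X\cup-X$. Doubling is injective on $H$, which gives (2).

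For (3), let $y\in U\setminus X$. We claim that $y+x\in X+X$ for at most four $x\in X$. Suppose that $y=x_1+x_2-x_3=x_4+x_5-x_6$ with all $x_i\in X$ and $x_6\notin\{x_1,x_2,x_3\}$. As $y\notin X$, we also have $x_6\notin\{x_4,x_5\}$. So the relation $x_1+x_2+x_6=x_3+x_4+x_5$ is non-trivial. Since $X$ is free, this forces $x_3=x_4=x_5$, and then $x_6=2x_3-y$. The claim follows.

Two distinct translates of a Sidon set share at most one element. So $i=\min(j,\lfloor t/2\rfloor)$ of the translates $y+X$ supply at least $i(t-4)-\binom i2\geq it/2$ elements outside $X+X$.
\end{proof}

\section{The constants $\kappa(\chi)$.}\label{sec7}

We now prove Theorem \ref{constants}. By \eqref{converge} we have $\kappa_0\leq\kappa(\chi)\leq\kappa_0+O(2^{-h/3})$. The lower bounds below show that $\kappa_0\geq1$ in each case. So it suffices to estimate $\kappa_0$ for large odd $h$. If $r=-1$ then $B_0$ is empty and $\kappa_0=1$.

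Let $r=0$. The admissible pairs in $B_0$ correspond to the sum-free subsets of $H_s\cup H_{2s}$. There are $2^{h+1}-1$ with $L$ or $R$ empty. To count the others, use Lemma \ref{localcover}. Covering pairs with at most $0.9h$ elements account for $2^{0.9h+o(h)}$ pairs. By Lemma \ref{basic}(2), any other covering pair has an empty side, say the second. Then $|R|=o(h)$, and for $b\in R$ the set $L$ is disjoint from $w-b-L$. This leaves $2^{o(h)}3^{h/2}$ possibilities. Hence $\kappa_0=2+O(2^{-h/20})$.

Let $r=1$, so that $B_0=\{0,1\}\times H$. Let $S,T\subseteq H$ be the parts of $L,R$ with first coordinate $0$, and put $U=S\cup T$. In a representation of $w$ the first coordinates are $0,0,1$ in some order. So admissibility says exactly that the upper part of $R$ avoids a certain translate of $-(S+U)$, and that the upper part of $L$ avoids a certain translate of $-(T+U)$. Consequently
\begin{equation}\label{partition}
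\kappa_0=\sum_{S,T\subseteq H}2^{-M(S,T)},\qquad M(S,T)=|S+U|+|T+U|.
\end{equation}
This is a two-set version of the sum $a(H)$ of \cite{BPR}. Since $|S+S|\leq\binom{|S|+1}2$, the pairs with $S$ or $T$ empty contribute at least $2\Theta(h)-1$. It remains to prove the matching upper bound.

\begin{proposition}\label{upper}
If $h$ is odd, the sum \eqref{partition} is at most $(2+O(h^{-1/10}))\Theta(h)$.
\end{proposition}

\begin{proof}
Put $\lambda=\log_2h$, and let $C$ be a large absolute constant. By \eqref{theta}, any contribution of at most $2^{0.4\lambda^2}$ may be ignored. Write $M=M(S,T)$, $k_1=|S+S|$ and $k_2=|T+T|$. Then
\begin{equation}\label{cost}
M\geq k_1+k_2\qquad\text{and}\qquad M\geq|U+U|+|S+T|.
\end{equation}
For each pair fix a maximal free set $X\subseteq U$, and let $t=|X|$. Lemma \ref{free} gives $t\leq\sqrt{2M}$, so $|Q(X)|\leq M^3$ when $M$ is large. We distinguish three ranges.

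\medskip\noindent\emph{Range 1: $M\geq C\lambda^2$.} For a given $M$ there are at most $(h+1)^{\sqrt{2M}}\leq2^{2M/\sqrt C}$ choices of $X$. Consider the pairs in which $k_1+k_2\leq0.99M$, or in which one of $S,T$ is not full and has a sumset of size at least $M/100$. By Lemma \ref{sumsets} there are at most $2^{(1-10^{-5})M+o(M)}$ of them for each $X$. If $C$ is large, their total contribution over all $M$ is $O(1)$.

Every other pair has $|S+U|<k_1+M/100$ and $|T+U|<k_2+M/100$. Suppose by symmetry that $k_1\geq k_2$. Then $S$ is full and $|S|\geq0.19M$. Let $K+a$ be the smallest coset containing $S$. An element $y\in T$ outside this coset would make $y+S$ disjoint from $S+S$, so that $|S+U|\geq k_1+|S|$. Hence $T\subseteq K+a$.

If $T=\emptyset$ then $M=|K|$. Otherwise $k_2>|T+U|-M/100\geq|S|-M/100\geq0.18M$. So $T$ is full and $|T|\geq0.07M$, and the same argument puts $S$ inside the smallest coset containing $T$. The two cosets then coincide, and $M=2|K|$. It follows that the pairs belonging to one coset contribute at most $2\cdot2^{|K|}2^{-|K|}+4^{|K|}2^{-2|K|}=3$.

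A subgroup of $H$, or else its annihilator, has order at most $\sqrt h$, and is then generated by at most $\frac12\log_3h$ elements. So $H$ has at most $2h^{1+\frac12\log_3h}\leq2^{\lambda^2/3}$ cosets of subgroups. Range 1 is therefore negligible.

\medskip\noindent\emph{Range 2: $M<C\lambda^2$ and $|U|\geq\lambda^{7/4}$.} Lemma \ref{free}(1) gives $t\ll\lambda^{5/6}$, so there are $2^{o(\lambda^2)}$ choices of $X$. Given $X$ and $M$, Lemma \ref{sumsets} and \eqref{cost} allow at most $2^{M+o(M)}$ pairs. The contribution is $2^{o(\lambda^2)}$, which is negligible.

\medskip\noindent\emph{Range 3: $|U|<\lambda^{7/4}$.} Given $X$, there are $2^{O(\lambda^{7/4}\log\lambda)}$ pairs, by Lemma \ref{free}(2). As $M\geq t^2/2$, the pairs with $t\leq\lambda/2$ contribute at most
\[ 2^{o(\lambda^2)}\max_{t\leq\lambda/2}2^{\lambda t-t^2/2}=2^{(3/8+o(1))\lambda^2}, \]
which is negligible.

Fix $X$ with $t>\lambda/2$, and put $S_0=S\cap X$ and $T_0=T\cap X$. Each of the $j$ elements of $U\setminus X$ lies in $Q(X)$, and belongs to $S$, to $T$ or to both. By \eqref{cost} and Lemma \ref{free}(3), the contribution of $X$ is at most
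\[ 2^{-\binom{t+1}2}\Big(\sum_{S_0\cup T_0=X}2^{-|S_0+T_0|}\Big)\Big(\sum_{0\leq j<\lambda^{7/4}}(3|Q(X)|)^j\,2^{-\frac t2\min(j,\lfloor t/2\rfloor)}\Big). \]
In the second sum, the terms with $j\leq t/2$ form a geometric series with ratio $O(t^52^{-t/2})$. The other terms total at most $2^{O(t^{7/4}\log t)-t^2/5}$. So this sum is $1+O(t^52^{-t/2})$.

In the first sum, two terms have $S_0$ or $T_0$ empty, and each equals $1$. There are at most $2(2t)^i$ terms in which the smaller of $S_0,T_0$ has size $i\geq1$. Since $X$ is a Sidon set, they have $|S_0+T_0|\geq|S_0||T_0|/2\geq it/4$. So this sum is $2+O(t2^{-t/4})$.

As $t>\lambda/2$, the product of the two sums is $2+O(h^{-1/10})$. There are at most $\binom ht$ choices of $X$ for each $t$, and summing over $t$ completes the proof.
\end{proof}

This finishes the proof of Theorem \ref{constants}.

\begin{proof}[Proof of Corollary \ref{cor}]
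There are $N_q$ characters of order $q$, and each has $h\geq n/m$. Theorem \ref{constants} gives $\kappa(\chi)\asymp\omega_q$ and $\kappa(\chi)=(2+O(h^{-1/10}))\omega_q$. Also $\Phi(G)\geq2^{\mu n}$, and $E(G)2^{\mu n}\leq\Phi(G)/\Theta(n/m)$. So (1) follows from Theorem \ref{main}.

When $q\equiv1\pmod3$, the corresponding term of $\Phi(G)$ is $N_q\Theta(h)2^{-h/3}2^{n/3}$, which is $O(N_q2^{n/3})$. In a group of type II at least $2n/3$ elements have order divisible by $3$. This gives (2).

For (3), note that $N_q\leq N_m$ for all $q\mid m$, because at least half the elements of each Sylow subgroup have the largest possible order. Put $h_0=n/m$. The terms with $q<m$ total at most
\[ N_m2^{n/3}\sum_{e\geq7}\Theta(eh_0)2^{-eh_0/3}\ll N_m2^{n/3-h_0}, \]
whereas the term $q=m$ is $N_m\Theta(h_0)2^{n/3-h_0/3}$.

Finally $\Phi(G)\leq n\Theta(n)2^{\mu n}$. So the bound in (4) follows from \eqref{theta} for odd $n$, and from Proposition \ref{even} for even $n$. Its sharpness follows from (3) with $G=C_7^k$.
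\end{proof}

\section{Concluding remarks and open problems.}

The sum \eqref{partition} is at least $1+2a(H)$, so Proposition \ref{upper} also shows that $a(H)=(1+O(h^{-1/10}))\Theta(h)$ for every abelian group $H$ of odd order $h$. For $G=C_7^k$ the proof shows that almost every sum-free set lies in $H_2\cup H_3\cup H_4$ for some character. The construction in \cite[\S9]{GR}, with the size of its smallest part allowed to vary, thus produces almost all sum-free subsets of this group.

For a fixed kernel we know no closed form for $\kappa(\chi)$, although Definition \ref{kappadef} and \eqref{converge} express it as a rapidly convergent limit of finite counts. We have not tried to optimise $c$ or $\delta_0$. The implied constant in Theorem \ref{main} is very large, because Proposition \ref{cover} rests on a removal lemma.

The results of \cite{ABMS} for type I suggest the following refinement of Question \ref{q1}.

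\begin{question}
For $G$ of type II or III and $k$ large compared with $\sqrt{n\log n}$, what is the asymptotic number of sum-free subsets of $G$ with exactly $k$ elements?
\end{question}

\end{document}
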